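\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\mT}{\operatorname{\mathsf{T}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\title[Transitive powers are given by a determinant]
{Transitive powers of Young-Jucys-Murphy elements are given by a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goulden and Jackson proved that the transitive powers of the
Young-Jucys-Murphy element $X_n=(1\,n)+\cdots+(n-1\,n)$ are central in the
group algebra of $\fS_n$, and found their coefficients in the class basis. We
give a short proof of the whole theorem from first principles. Up to a factor
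that is the same for all $\si\in\fS_n$, the generating series for the
coefficient of $\si$ is $\det(I-e^{-x}\si)$. This determinant obeys the obvious
recurrence for the coefficients because a transposition differs from the
identity by a matrix of rank one. The proof needs no join-cut analysis, partial
differential equation, symmetric functions or representation theory.
\end{abstract}

\maketitle

\section{Introduction and background}

This section states the theorem to be proved, and places the new argument among
the earlier ones.

\subsection{Transitive powers and the Main Theorem}

Let $\fS_n$ be the symmetric group on $[n]:=\{1,\ldots,n\}$, where $n\ge1$. The
\emph{Young-Jucys-Murphy element} $X_n\in\mathbb{C}\fS_n$ is the sum of the
\emph{star transpositions} $(1\,n),\ldots,(n-1\,n)$. Expanding $X_n^r$ gives
one product for each sequence of $r$ star transpositions. The \emph{transitive
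power} $\mT X_n^r$ is the sum of those products whose factors generate a group
that is transitive on $[n]$. Equivalently, we keep the sequences in which every
star transposition occurs.

For a partition $\al=(\al_1,\ldots,\al_m)$ of $n$, written $\al\vdash n$, let
$l(\al):=m$, and let $\sfK_\al$ be the sum of the permutations of cycle type
$\al$. Put $q_k:=\al_1^k+\cdots+\al_m^k+n-2$, and define the series $\xi$ and
the numbers $\xi_{2j}$ by
$$\xi(x):=\frac{e^{x/2}-e^{-x/2}}{x}
=\exp\Big(\sum_{j\ge1}\xi_{2j}x^{2j}\Big).$$
For a partition $\be$, we write $\xi_{2\be}:=\prod_j\xi_{2\be_j}$ and
$q_{2\be}:=\prod_j q_{2\be_j}$, and $|\Aut\be|$ is the product of the
factorials of the multiplicities of its parts. The following is Theorem~1.1
of Goulden and Jackson~\cite{gj}.

\begin{thm}[Main Theorem]\label{main}
For every $r\ge0$, the element $\mT X_n^r$ is central in $\mathbb{C}\fS_n$, and
$$\mT X_n^r=\sum_{\substack{\al\vdash n,\ g\ge0,\\ n+l(\al)-2+2g=r}}
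a_g(\al)\,\sfK_\al,$$
where, with $m=l(\al)$,
$$a_g(\al)=\frac{(n+m-2+2g)!}{n!}\,\al_1\cdots\al_m\,Q_g(\al),\qquad
Q_g(\al):=\sum_{\be\vdash g}\frac{\xi_{2\be}\,q_{2\be}}{|\Aut\be|}.$$
For fixed $g$ and $m$, the number $a_g(\al)$ is a polynomial in
$\al_1,\ldots,\al_m$.
\end{thm}

For instance, $Q_0=1$, $Q_1=q_2/24$, and
$\mT X_4^4=3\sfK_{(1,3)}+4\sfK_{(2,2)}$.

We prove the theorem in the following form, in which $\si$ also denotes its own
permutation matrix:
\begin{equation}\label{detform}
\sum_{r\ge0}\mT X_n^r\,\frac{x^r}{r!}
=\frac{(1-y)^{n-2}}{n!\,y^{n-1}}\sum_{\si\in\fS_n}\det(I-y\si)\,\si,
\qquad y:=e^{-x}.
\end{equation}
Centrality is then the statement that similar matrices have the same
determinant.

\subsection{Background}

\subsubsection{Earlier proofs}

The case $g=0$ of Theorem~\ref{main} is due to Irving and Rattan~\cite{ir}, who
extended a result of Pak~\cite{p}. Tenner~\cite{t} explained the centrality in
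that case combinatorially. Three approaches are known to us for general $g$.

Goulden and Jackson~\cite{gj} remove an end factor from each product, and ask
whether it joins two cycles or cuts one. They encode the answer as a second
order partial differential equation in two infinite families of indeterminates.
They then verify a solution by means of two families of hyperbolic identities,
and extract its coefficients.

F\'eray~\cite{f} deduces centrality from the properties of symmetric functions
of Young-Jucys-Murphy elements in the Ivanov-Kerov algebra of partial
permutations. He takes the coefficients from the class expansion of
$X_1^r+\cdots+X_n^r$. Lascoux and Thibon~\cite{lt} had found that expansion with
vertex operators, and Lassalle~\cite{l} proved it again with central
characters.

Campion Loth and Rattan~\cite{clr} prove centrality bijectively, and show that
$\mT X_n^{n-1+k}=X_2\cdots X_n\,h_k(X_1,\ldots,X_n)$, where $h_k$ is the
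complete symmetric function. One can pass from this identity to the
coefficients by using the eigenvalues of the $X_i$ in the irreducible
representations and the characters of hook shape.

Our proof shares its first step with~\cite{gj}: we too remove an end factor,
and then verify a solution of the resulting recurrence. The product form
\eqref{xiform} of that solution also appears in~\cite{gj} and~\cite{f}. The new
step is to read the product as a determinant. A single rank one calculation
then treats all transpositions alike, so we never need to know what a
transposition does to the cycles of a general permutation. The verification
becomes the sum of two short equations in one variable, and it gives centrality
and the coefficients together. None of the results cited in this section is
used in it.

\subsubsection{Connections with factorizations of a long cycle}

Determinants are familiar in problems that involve an $n$-cycle, since
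$\det(I-y\si)/(1-y)$ is the classical generating polynomial, with alternating
signs, of the hook characters. Burman and Zvonkine~\cite{bz}, and Alon and
Kozma~\cite{ak}, use these characters to enumerate products of transpositions
that are $n$-cycles in terms of the Laplacian of a graph. The key fact
in~\cite{bz} is that $\tau-1$ acts as a derivation on exterior powers when
$\tau$ is a transposition. This is another form of the rank one property, and
is the closest precedent we know for our calculation.

The products $\sfK_{(n)}\sfK^r$, where $\sfK$ is the sum of all transpositions
in $\fS_n$, encode the one-part double Hurwitz numbers, which were determined
by Goulden, Jackson and Vakil~\cite{gjv}. Corollary~1.5 of~\cite{gj} relates
these numbers to the $a_g(\al)$ by comparing the two explicit formulae. Our
calculation recovers that relation in a few further lines, without appeal
to~\cite{gjv}, in the following form.

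\begin{cor}\label{hurwitz}
For $n\ge1$,
$$\sum_{r\ge0}\mT X_n^r\,\frac{x^r}{r!}
=\frac{(e^{x/2}-e^{-x/2})^{n-1}}{(n-1)!}\;\sfK_{(n)}\exp(x\sfK/n).$$
\end{cor}

\subsection{Outline}

Section~\ref{srec} records the recurrence. In Section~\ref{sproof} we solve it,
read off Theorem~\ref{main}, and deduce Corollary~\ref{hurwitz}.
Section~\ref{squest} contains two questions suggested by the proof.

\section{The Last-factor Recurrence}\label{srec}

Let $\mcA$ be a set of size $n\ge1$ with a distinguished element $\star$, the
\emph{pivot}, and let $\tau_a:=(a\,\star)$ for $a\in\mcA\setminus\{\star\}$.
Permutations are composed from right to left. A \emph{transitive factorization}
of a permutation $\si$ of $\mcA$ is a sequence of the $\tau_a$, containing each
of them at least once, whose product is $\si$. Let $c_r(\si)$ be the number of
these with $r$ factors. When $\mcA=[n]$ and $\star=n$, this is the coefficient
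of $\si$ in $\mT X_n^r$.

Suppose that $b:=\si(\star)$ is not $\star$. Then $\si\tau_b$ fixes $b$, and we
denote its restriction to $\mcA\setminus\{b\}$ by $\si^-$. This permutation
sends $\star$ to $\si(b)$ and agrees with $\si$ elsewhere, so it is obtained by
erasing $b$ from the cycle of $\si$ that contains the pivot. If
$\si(\star)=\star$, every term involving $\si^-$ is to be read as $0$.

\begin{lem}[Last-factor Recurrence]\label{rec}
We have $c_0(\si)=1$ if $n=1$, and $c_0(\si)=0$ if $n\ge2$. For $r\ge0$,
$$c_{r+1}(\si)=\sum_{a\ne\star}c_r(\si\tau_a)+c_r(\si^-).$$
\end{lem}

\begin{proof}
The empty sequence contains every $\tau_a$ exactly when $n=1$. Now delete the
last factor $\tau_a$ from a transitive factorization of $\si$ with $r+1$
factors. If $\tau_a$ still occurs, what remains is a transitive factorization
of $\si\tau_a$. If it does not, then $\si\tau_a$ fixes $a$, so $a=\si(\star)$,
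and what remains is a transitive factorization of $\si^-$. In both cases,
appending $\tau_a$ is the inverse operation.
\end{proof}

\section{A proof of Theorem~\ref{main}}\label{sproof}

\subsection{A determinantal solution of the recurrence}

Identify $\si$ with the matrix that sends each standard basis vector $e_a$ of
$\mathbb{R}^{\mcA}$ to $e_{\si(a)}$. If $\si$ has cycle lengths
$\al_1,\ldots,\al_m$, then $I-y\si$ has one diagonal block for each cycle, and
\begin{equation}\label{charpoly}
\det(I-y\si)=\prod_{j=1}^m(1-y^{\al_j}).
\end{equation}
We need one further fact: for column vectors $u$ and $v$,
\begin{equation}\label{rankone}
\det(I+uv^{t})=1+v^{t}u.
\end{equation}
Indeed, $uv^t$ has rank at most one, so $n-1$ of its eigenvalues are $0$ and
the last is its trace $v^tu$. The next result is equivalent to~\eqref{detform}.

\begin{thm}\label{sol}
With $y=e^{-x}$, let
$$F_\si(x):=\frac{(1-y)^{n-2}}{n!\,y^{n-1}}\det(I-y\si).$$
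Then $F_\si(x)=\sum_{r\ge0}c_r(\si)\,x^r/r!$.
\end{thm}

\begin{proof}
By~\eqref{charpoly}, $F_\si$ is a Laurent polynomial in $y$, and hence an
entire function of $x$. It equals $1$ if $n=1$, and vanishes at $x=0$ if
$n\ge2$, so $F_\si(0)=c_0(\si)$. It therefore suffices to prove that
\begin{equation}\label{ode}
\frac{d}{dx}F_\si=\sum_{a\ne\star}F_{\si\tau_a}+F_{\si^-}.
\end{equation}
For then the numbers $F_\si^{(r)}(0)$ satisfy the recurrence of
Lemma~\ref{rec}, and they equal $c_r(\si)$ by induction on $r$, for all $\mcA$
and $\si$ at once.

Both sides of~\eqref{ode} are entire, so we may assume that $x>0$. Then $0<y<1$
and $F_\si>0$. Put
$$R:=\sum_{k\ge1}y^k\si^k=(I-y\si)^{-1}y\si,\qquad
\rho_k:=\frac{y^k}{1-y^k}.$$
Each $\si^k$ is a permutation matrix, so every row and every column of $R$ has
sum $\rho_1$. Also, $R_{aa}=\rho_k$ when $a$ lies on a cycle of length $k$. Let
$i$ be the length of the cycle containing the pivot. We divide each of the
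three terms of~\eqref{ode} by $F_\si$.

First, $\tau_a=I-vv^t$ with $v=e_a-e_\star$, so
$I-y\si\tau_a=(I-y\si)(I+Rvv^t)$. By~\eqref{rankone},
$$\frac{F_{\si\tau_a}}{F_\si}=1+v^tRv
=1+\big(R_{aa}+R_{\star\star}-R_{a\star}-R_{\star a}\big).$$
The expression in parentheses is $0$ for $a=\star$, so we may sum it over all
of $\mcA$. This gives
\begin{equation}\label{first}
\sum_{a\ne\star}\frac{F_{\si\tau_a}}{F_\si}=n-1+\tr R+n\rho_i-2\rho_1 .
\end{equation}
Second, passing to $\si^-$ lowers both $n$ and $i$ by one, so
\eqref{charpoly} gives
\begin{equation}\label{second}
\frac{F_{\si^-}}{F_\si}=\frac{ny}{1-y}\cdot\frac{1-y^{i-1}}{1-y^i}
=n\rho_1-n\rho_i .
\end{equation}
This holds also for $i=1$, when each side is $0$. Third,
$\frac{d}{dx}\log(1-y^k)=k\rho_k$ and $\sum_j\al_j\rho_{\al_j}=\tr R$, so
\begin{equation}\label{third}
\frac{d}{dx}\log F_\si=n-1+\tr R+(n-2)\rho_1 .
\end{equation}
The sum of \eqref{first} and \eqref{second} is \eqref{third}, which
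proves~\eqref{ode}.
\end{proof}

The calculation shows where transitivity matters. The position of the pivot
enters~\eqref{first} only through the term $n\rho_i$. This is cancelled
by~\eqref{second}, which comes from the one term of Lemma~\ref{rec} that is
absent from the recurrence for the ordinary powers of $X_n$.

\subsection{The coefficients of $F_\si$}

It remains only to return to the notation of the Main Theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\si\in\fS_n$ have cycle type $\al=(\al_1,\ldots,\al_m)$.
Use~\eqref{charpoly}, and substitute $1-y^k=y^{k/2}\,kx\,\xi(kx)$ in $F_\si$.
The powers of $y$ cancel, leaving
\begin{equation}\label{xiform}
F_\si(x)=\frac{\al_1\cdots\al_m}{n!}\,x^{n+m-2}\,
\xi(x)^{n-2}\prod_{j=1}^m\xi(\al_jx).
\end{equation}
By the definitions of $\xi_{2j}$ and $q_{2j}$,
$$\xi(x)^{n-2}\prod_{j=1}^m\xi(\al_jx)
=\prod_{j\ge1}\exp\big(\xi_{2j}q_{2j}x^{2j}\big)
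=\sum_{g\ge0}Q_g(\al)\,x^{2g}.$$
So, by Theorem~\ref{sol}, the coefficient of $\si$ in $\mT X_n^r$ is $a_g(\al)$
if $r=n+m-2+2g$ for an integer $g\ge0$, and is $0$ otherwise. This is the
stated expansion. The coefficient depends only on $\al$, so $\mT X_n^r$ is
central.

Finally, $n$ and $Q_g(\al)$ are polynomials in the parts of $\al$, and
$(n+m-2+2g)!/n!$ is a polynomial in $n$ whenever $m+2g\ge2$. The only other
case is $m=1$, $g=0$, and there $a_0(\al)=1$.
\end{proof}

\subsection{Summing over the pivot}

The double Hurwitz numbers come from the same equation~\eqref{first}.

\begin{proof}[Proof of Corollary~\ref{hurwitz}]
For $\si\in\fS_n$, consider the entire function
$$H_\si(x):=\frac{(n-1)!\,F_\si(x)}{(e^{x/2}-e^{-x/2})^{n-1}}
=\frac{\det(I-y\si)}{n\,y^{(n-1)/2}(1-y)}.$$
By~\eqref{charpoly}, $H_\si(0)$ is $1$ if $\si$ is an $n$-cycle, and is $0$
otherwise. For $x>0$, sum~\eqref{first} over the $n$ choices of pivot. Each
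transposition $\tau$ occurs twice, and the terms $\rho_i$ add up to $\tr R$, so
$$\sum_\tau\frac{H_{\si\tau}}{H_\si}=\sum_\tau\frac{F_{\si\tau}}{F_\si}
=n\Big(\frac{n-1}{2}+\tr R-\rho_1\Big)=n\,\frac{d}{dx}\log H_\si .$$
Thus $H:=\sum_\si H_\si\,\si$ satisfies $nH'=H\sfK$ and $H(0)=\sfK_{(n)}$.
Hence $H=\sfK_{(n)}\exp(x\sfK/n)$, and Theorem~\ref{sol} completes the proof.
\end{proof}

\section{Further questions}\label{squest}

The proof suggests two questions, which we do not answer here.

\begin{enumerate}
\item
Apply each star transposition at the times of its own Poisson process of rate
one, independently of the others. By~\eqref{detform}, given that all of them
have been applied by time $x$, the product at that time is $\si$ with
probability $\det(I-y\si)/\big(n!\,(1-y)\big)$. The same law arises if we mark
the points of $[n]$ independently with probability $1-y$, and condition an
independent uniform permutation to have a mark on every cycle. Is there a
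direct coupling of these two experiments?

\item
Every complex reflection differs from the identity by a matrix of rank one.
Does the argument of Section~\ref{sproof} extend to the Young-Jucys-Murphy
elements of the wreath products $(\mathbb{Z}/k\mathbb{Z})\wr\fS_n$?
\end{enumerate}

\end{document}
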